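\documentclass[reqno]{amsart}
\usepackage{amssymb,xcolor}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\newcommand{\RC}{\operatorname{RC}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\case}[1]{\vspace{6pt} \noindent \underline{#1}:}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[A Leibniz rule for rigged configurations]{A Leibniz rule for rigged configurations and the $\ast$-involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

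\begin{abstract}
We give a short proof of the theorem of Salisbury and Scrimshaw that the $\ast$-involution on the rigged configuration model for $B(\infty)$ exchanges labels and colabels.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a symmetrizable Kac--Moody algebra. Reversing products of Chevalley generators in $U_q^-(\g)$ permutes the crystal $B(\infty)$. This permutation is Kashiwara's $\ast$-involution, and conjugating by it puts a second crystal structure on $B(\infty)$. Several constructions depend on having both structures.
\begin{enumerate}
\item The highest weight crystals are cut out of $B(\infty)$ by inequalities on the second structure~\cite[Prop.~8.2]{K95}.
\item Saito's reflections, which relate $B(\infty)$ to PBW bases, mix the two families of crystal operators~\cite{Sai94}.
\item The crystal commutor can be written in terms of $\ast$~\cite{KT09}.
\end{enumerate}
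One therefore wants models of $B(\infty)$ in which $\ast$ can be read off. In particular types, these are supplied by quiver varieties~\cite{KS97}, MV polytopes~\cite{Kam07}, and multisegments~\cite{JL09}.

Rigged configurations supply such a model in every symmetrizable type. They originate in the Bethe ansatz~\cite{KKR86}, and Schilling~\cite{S06} defined crystal operators on them. Salisbury and Scrimshaw~\cite{SS15,SS17} used the Stembridge axioms and diagram foldings to show that these operators generate a copy $\RC(\infty)$ of $B(\infty)$. In~\cite{SS18} they proved that the $\ast$-crystal operators are given by the same rules with labels and colabels exchanged, so that $\ast$ is the exchange itself. They later extended this to generalized Kac--Moody algebras~\cite{SS21}.

The proof in~\cite{SS18} applies a recognition theorem of Tingley and Webster~\cite[Prop.~1.4]{TW16}, which rests on one of Kashiwara and Saito~\cite[Prop.~3.2.3]{KS97}. Six conditions have to be verified, two of them by long case analyses of vacancy numbers. A further argument identifies the sets generated by the two families of operators.

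We prove the theorem (Theorem~\ref{thm:main} and Corollary~\ref{cor:star}) from a single identity. Put $\kappa_a(v) = \ep_a(v) + \ep_a^*(v) + \inner{h_a}{\wt(v)}$. The identity is
\begin{equation}
\label{eq:leibniz}
e_b f_a^* v =
\begin{cases}
v & \text{if } b = a \text{ and } \kappa_a(v) = 0, \\
f_a^* e_b v & \text{otherwise.}
\end{cases}
\end{equation}
We call it the \defn{Leibniz rule}, since it is the crystal counterpart of applying a skew derivation to a product $uF_a$ in $U_q^-(\g)$. On $B(\infty)$, it is immediate from Kashiwara's embedding theorem. On rigged configurations, it follows from the observation that the vacancy numbers, once shifted by $\ep_a + \ep_a^*$, are nonnegative and obey a minimum principle. An induction on depth then matches the two sides. We use no recognition theorem and no earlier result about rigged configurations. In particular, the isomorphism $\RC(\infty) \cong B(\infty)$ comes out of the same induction.

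Several ingredients are borrowed. On $B(\infty)$, the rule~\eqref{eq:leibniz} repackages relations found in~\cite{K93,KS97,TW16}. The plan of comparing the two families of operators according to the value of $\kappa_a$ is that of~\cite{SS18}, which also contains the statement of Lemma~\ref{lemma:kappa0} and the easy commutation for distinct indices. Concavity of the vacancy numbers is a standard tool (see, e.g.,~\cite{OSS03,Sak14}). The simplification lies in reducing the theorem to~\eqref{eq:leibniz} and in applying concavity to the shifted vacancy numbers.

Section~\ref{sec:crystals} derives the Leibniz rule for $B(\infty)$. Section~\ref{sec:RC} sets up rigged configurations. Section~\ref{sec:star} proves the Leibniz rule for them and deduces the main theorem. Section~\ref{sec:hw} records the consequence for highest weight crystals.

\section{The crystal $B(\infty)$ and the $\ast$-involution}
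\label{sec:crystals}

Let $(A_{ab})_{a,b \in I}$ be the Cartan matrix of $\g$, so that $A_{ab} = \inner{h_a}{\alpha_b}$ for the simple coroots $h_a$ and simple roots $\alpha_b$. We recall the basic properties of $B(\infty)$ from~\cite{K91,K95}. It has operators $f_a \colon B(\infty) \to B(\infty)$ and $e_a \colon B(\infty) \to B(\infty) \sqcup \{0\}$, with $f_a v = w$ if and only if $e_a w = v$. Every element has the form $f_{a_1} \cdots f_{a_d} u_\infty$. This element has weight $-\alpha_{a_1} - \cdots - \alpha_{a_d}$, and $d$ is its \defn{depth}. Moreover,
\[
\ep_a(v) = \max\{ n : e_a^n v \neq 0 \}, \qquad \varphi_a(v) = \ep_a(v) + \inner{h_a}{\wt(v)}.
\]
Throughout, all operators send $0$ to $0$.

The antiautomorphism of $U_q^-(\g)$ fixing each generator $F_a$ induces a weight-preserving involution $v \mapsto v^*$ of $B(\infty)$~\cite[Thm.~2.1.1]{K93}. Set
\[
e_a^* = * \circ e_a \circ *, \qquad f_a^* = * \circ f_a \circ *, \qquad \ep_a^* = \ep_a \circ *.
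\]
The statistic $\kappa_a$ of the introduction, called the jump in~\cite{LV11}, is invariant under $\ast$.

Kashiwara's embedding theorem gives a strict embedding of $B(\infty)$ into its tensor product with an elementary crystal, under which $f_a^*$ acts on the second factor. Written out by the tensor product rule, the part we need is the following.

\begin{thm}[{\cite[Thm.~2.2.1]{K93}; see also \cite[Thm.~3.2.2]{KS97}}]
\label{thm:kashiwara}
Let $a, b \in I$ and $v \in B(\infty)$. Write $v = (f_a^*)^n v_0$ with $n = \ep_a^*(v)$. Then
\begin{align*}
\ep_a(v) &= \max\{ \ep_a(v_0),\ n - \inner{h_a}{\wt(v_0)} \}, \\
e_b v &=
\begin{cases}
(f_a^*)^{n-1} v_0 & \text{if } b = a \text{ and } \varphi_a(v_0) < n, \\
(f_a^*)^n e_b v_0 & \text{otherwise.}
\end{cases}
\end{align*}
\end{thm}

\begin{prop}
\label{prop:leibniz_B}
The Leibniz rule~\eqref{eq:leibniz} holds for every $v \in B(\infty)$.
\end{prop}

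\begin{proof}
Since $\wt(v) = \wt(v_0) - n\alpha_a$, the first formula gives $\kappa_a(v) = \max\{\varphi_a(v_0) - n, 0\}$. Apply the second formula to $f_a^* v = (f_a^*)^{n+1} v_0$. If $b = a$ and $\kappa_a(v) = 0$, then $\varphi_a(v_0) < n + 1$, so $e_a f_a^* v = v$. Otherwise $b \neq a$ or $\varphi_a(v_0) \geq n+1$, and $e_b f_a^* v = (f_a^*)^{n+1} e_b v_0 = f_a^* e_b v$.
\end{proof}

\section{Rigged configurations}
\label{sec:RC}

A \defn{rigged configuration} $X$ consists of a multiset of \defn{$a$-rows} for each $a \in I$. A row $r$ has a length $|r| \in \ZZ_{\geq 0}$ and a \defn{label} (or rigging) $x_r \in \ZZ$. Rows of length $0$ are \defn{empty}. For each $a$ there are infinitely many empty $a$-rows with label $0$, and only finitely many other rows. We call $X$ \defn{ordinary} if all its empty rows have label $0$. The rigged configurations of~\cite{SS18} are the ordinary ones; we admit the others only so that $e_a$ is defined everywhere. Let $\emptyset$ be the ordinary configuration with no nonempty row.

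For $j \geq 1$, let $m_j^{(b)}$ be the number of $b$-rows of length $j$. The \defn{vacancy numbers} and the weight of $X$ are
\[
p_i^{(a)} = -\sum_{b \in I} \sum_{j \geq 1} A_{ab} \min(i,j)\, m_j^{(b)} \quad (i \geq 0),
\qquad
\wt(X) = -\sum_{b \in I} \sum_{j \geq 1} j\, m_j^{(b)} \alpha_b.
\]
Thus $p_0^{(a)} = 0$, and $p_i^{(a)} = \inner{h_a}{\wt(X)}$ for large $i$. The \defn{colabel} (or corigging) of an $a$-row $r$ is $y_r = p_{|r|}^{(a)} - x_r$. Let $\ep_a(X) \geq 0$ be minus the smallest label of an $a$-row.

For a row $r$, the move $F_r$ adds a box to $r$, lowers its label by $1$, and preserves the colabels of all other rows. For nonempty $r$, the inverse move $E_r$ removes a box from $r$, raises its label by $1$, and preserves the colabels of all other rows. If $r$ is an $a$-row and $t \neq r$ is a $b$-row, then the formula for the vacancy numbers gives
\begin{equation}
\label{eq:shift}
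\begin{aligned}
F_r &\colon\ x_t \mapsto x_t - A_{ba} &&\text{if } |t| > |r|, \\
E_r &\colon\ x_t \mapsto x_t + A_{ba} &&\text{if } |t| \geq |r|,
\end{aligned}
\end{equation}
and $x_t$ is unchanged otherwise. Lengths are measured before the move.

\begin{dfn}[\cite{S06,SS15}]
\label{def:ops}
Consider the $a$-rows of $X$ with the smallest label.
\begin{itemize}
\item[\defn{$e_a$}:] Select a shortest such row $r$. Put $e_a X = 0$ if $r$ is empty, and $e_a X = E_r X$ otherwise.
\item[\defn{$f_a$}:] Select a longest such row $r$, and put $f_a X = F_r X$.
\end{itemize}
Let $\RC(\infty)$ be the set generated from $\emptyset$ by these operators.
\end{dfn}

Tied rows have equal lengths and labels, so any of them may be selected. If $X$ is ordinary, then so is $f_a X$, and $e_a X = 0$ if and only if $\ep_a(X) = 0$. The next lemma is standard (cf.~\cite[Lemma~3.3]{SS15}).

\begin{lemma}
\label{lemma:inverse}
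We have $f_a X = Y$ if and only if $e_a Y = X$. In that case $\ep_a(Y) = \ep_a(X) + 1$.
\end{lemma}

\begin{proof}
Let $Y = F_r X$, where $r$ is an $a$-row of length $\ell$ and label $x$ in $X$. The operator $f_a$ can select $r$ in $X$ exactly when the other $a$-rows of length at most $\ell$ have labels at least $x$, and the longer ones have labels at least $x+1$. By~\eqref{eq:shift}, these two bounds become $x$ and $x - 1$ in $Y$, where $r$ has length $\ell+1$ and label $x-1$. This is exactly the condition for $e_a$ to select $r$ in $Y$.
\end{proof}

\begin{ex}
\label{ex:running}
In type $A_3$, let $X = f_2 f_1^2 f_3 f_2 f_3 \emptyset$. For each $a = 1, 2, 3$ there is one nonempty $a$-row, and it has length $2$. The labels of these three rows are $(-1,-1,0)$ and their colabels are $(-1,1,-2)$.
\end{ex}

\section{The star-crystal structure}
\label{sec:star}

\begin{dfn}[\cite{SS18}]
\label{def:star_ops}
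Let $\theta$ be the involution on rigged configurations that replaces each label by the corresponding colabel. Put
\[
e_a^* = \theta \circ e_a \circ \theta, \qquad f_a^* = \theta \circ f_a \circ \theta, \qquad \ep_a^* = \ep_a \circ \theta.
\]
Let $\RC(\infty)^*$ be the set generated from $\emptyset$ by the $e_a^*$ and $f_a^*$.
\end{dfn}

Explicitly, $f_a^*$ selects a longest $a$-row $s$ with the smallest colabel and applies the move $F_s^* = \theta F_s \theta$. This move adds a box to $s$, lowers its colabel by $1$, and preserves the labels of all other rows. We define $\kappa_a(X)$ by the same formula as on $B(\infty)$; it is invariant under $\theta$.

\begin{lemma}
\label{lemma:commute}
If $r \neq s$ and $r$ is nonempty, then $E_r F_s^* X = F_s^* E_r X$.
\end{lemma}

\begin{proof}
The row lengths agree. In either order, the label of $r$ rises by $1$ and the colabel of $s$ drops by $1$. The label of any third row is changed only by $E_r$, and by the same amount in either order, by~\eqref{eq:shift}.
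\end{proof}

For the next three lemmas, fix a rigged configuration $X$ and $a \in I$. Write $\ep = \ep_a(X)$ and $\ep^* = \ep_a^*(X)$, and set
\[
K(i) = p_i^{(a)} + \ep + \ep^* \qquad (i \geq 0).
\]
Then $K(i) = \kappa_a(X)$ for large $i$. For every $a$-row $t$,
\begin{equation}
\label{eq:split}
K(|t|) = (x_t + \ep) + (y_t + \ep^*),
\end{equation}
and both summands are nonnegative. A \defn{neighbor} is a $b$-row with $A_{ab} < 0$, or equivalently $A_{ba} < 0$. Taking second differences of $\min(i,j)$ gives
\begin{equation}
\label{eq:second}
K(i-1) - 2K(i) + K(i+1) = 2m_i^{(a)} - n_i \qquad (i \geq 1),
\end{equation}
where $n_i = -\sum_{b \neq a} A_{ab} m_i^{(b)} \geq 0$ vanishes exactly when no neighbor has length $i$.

The function $K$ also describes the row that an operator moves. Suppose $f_a^*$ selects a row $s$ of length $k$. In $f_a^* X$, this row has vacancy number $p_{k+1}^{(a)} - 2$ and colabel $-\ep^* - 1$. Suppose $e_a$ selects a row $r$ of length $\ell \geq 1$. In $e_a X$, this row has vacancy number $p_{\ell-1}^{(a)}$ and label $1 - \ep$. Hence
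\begin{equation}
\label{eq:new}
\begin{aligned}
x_s &= -\ep + K(k+1) - 1 && \text{in } f_a^* X, \\
y_r &= -\ep^* + K(\ell-1) - 1 && \text{in } e_a X.
\end{aligned}
\end{equation}

The lengths of the $a$-rows, which include $0$, cut $[0,\infty)$ into closed intervals that we call \defn{gaps}. The last gap is unbounded.

\begin{lemma}[Minimum principle]
\label{lemma:minimum}
If $K$ attains its minimum over $\ZZ_{\geq 0}$ in the interior of a gap, then $K$ is constant on that gap and $n_i = 0$ throughout its interior. Consequently $K \geq 0$, and so $\kappa_a(X) \geq 0$.
\end{lemma}

\begin{proof}
At such a point $i$, the left side of~\eqref{eq:second} is nonnegative and the right side is $-n_i$. Hence $n_i = 0$ and $K(i \pm 1) = K(i)$, and we repeat until the gap is covered. Being eventually constant, $K$ has a minimum. By the first claim it is attained at the length of an $a$-row, where $K \geq 0$ by~\eqref{eq:split}.
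\end{proof}

\begin{lemma}
\label{lemma:kappa0}
If $\kappa_a(X) = 0$, then $f_a^* X = f_a X$.
\end{lemma}

\begin{proof}
Let $s$ be a longest $a$-row. By Lemma~\ref{lemma:minimum}, $K$ vanishes on the last gap and no neighbor is longer than $s$. By~\eqref{eq:split}, $s$ has both the smallest label and the smallest colabel, so both operators select it. Both give it the label $-\ep - 1$, by~\eqref{eq:new}, and neither changes any other label, by~\eqref{eq:shift}.
\end{proof}

\begin{lemma}
\label{lemma:kappa1}
If $\kappa_a(X) \geq 1$, then $e_a f_a^* X = f_a^* e_a X$.
\end{lemma}

\begin{proof}
In $X$, let $e_a$ select a row $r$ of length $\ell$, and let $f_a^*$ select a row $s$ of length $k$. Take $r \neq s$ if ties allow it. The first summand of~\eqref{eq:split} is positive for $a$-rows shorter than $r$, and the second is positive for $a$-rows longer than $s$. Also, $K(i) > 0$ for large $i$. A zero of $K$ inside a gap would spread over the whole gap by Lemma~\ref{lemma:minimum}, so
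\begin{equation}
\label{eq:positive}
K(i) \geq 1 \qquad \text{whenever } i < \ell \text{ or } i > k.
\end{equation}
By~\eqref{eq:new}, all $a$-rows therefore have labels at least $-\ep$ in $f_a^* X$, and colabels at least $-\ep^*$ in $e_a X$ when this is nonzero.

\case{Case 1} \emph{$r \neq s$, and either $\ell \leq k+1$ or both $K(k+1)$ and $K(\ell-1)$ are at least $2$.}

In $f_a^* X$, the row $s$ is at least as long as $r$ or has a larger label, so $e_a$ still selects $r$. If $r$ is empty, both sides are $0$. Otherwise, in $e_a X$ the row $r$ is at most as long as $s$ or has a larger colabel, so $f_a^*$ still selects $s$. Lemma~\ref{lemma:commute} finishes this case.

\medskip
In the two remaining cases we first determine $K$ near $k$ and $\ell$.

\case{Case 2} \emph{$r = s$.}

By~\eqref{eq:split} we have $K(\ell) = 0$, so every $a$-row of length $\ell$ has label $-\ep$ and colabel $-\ep^*$. As we could not take $r \neq s$, there is only one such row; in particular $\ell \geq 1$. Now~\eqref{eq:second} reads $K(\ell-1) + K(\ell+1) = 2 - n_\ell$, and~\eqref{eq:positive} forces $K(\ell \pm 1) = 1$ and $n_\ell = 0$.

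\case{Case 3} \emph{$\ell > k+1$, and $K(k+1) = 1$ or $K(\ell-1) = 1$.}

Here $K \geq 1$ everywhere by~\eqref{eq:positive}. If an $a$-row has length strictly between $k$ and $\ell$, then $K \geq 2$ there, since both summands of~\eqref{eq:split} are positive. So the minimum $1$ is attained in the interior of a gap contained in $[k,\ell]$. By Lemma~\ref{lemma:minimum}, $K = 1$ on this gap, including its ends. Hence the gap is $[k,\ell]$, and $n_i = 0$ for $k < i < \ell$.

\medskip
In Cases 2 and 3 we have found $K(k+1) = K(\ell-1) = 1$. By~\eqref{eq:new}, the row $s$ has label $-\ep$ in $f_a^* X$. Every other $a$-row with this label has length at least $k+1$, so $e_a$ selects $s$ there. Likewise $r$ has colabel $-\ep^*$ in $e_a X$, and every other $a$-row with this colabel has length at most $\ell - 1$, so $f_a^*$ selects $r$ there. We must therefore compare
\[
Y = E_s F_s^* X \qquad \text{and} \qquad Z = F_r^* E_r X,
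\]
both of which have the row lengths of $X$.

Let $t \neq r,s$ be a $b$-row. By~\eqref{eq:shift}, its label gains $A_{ba}$ in $Y$ if $|t| > k$, and in $Z$ if $|t| \geq \ell$. These conditions differ only when $|t| = \ell$ in Case 2, or $k < |t| < \ell$ in Case 3. Such a row is neither an $a$-row nor a neighbor, so $A_{ba} = 0$. Thus $t$ has the same label in $Y$ and $Z$.

Finally, $s$ has label $1 - \ep$ in $Y$, while $r$ has colabel $-\ep^* - 1$ in $Z$, and hence label $K(\ell) + 1 - \ep$. In Case 2 these agree, because $K(\ell) = 0$. In Case 3 we have $K(k) = K(\ell) = 1$, and~\eqref{eq:shift} shows that $s$ has label $K(k) - \ep = 1 - \ep$ in $Z$ and that $r$ has label $2 - \ep$ in $Y$. So $Y = Z$.
\end{proof}

\begin{ex}
Take $X$ from Example~\ref{ex:running}. For $a = 3$, the values of $K$ are $2, 1, 0, 0, \dotsc$, and both $f_3$ and $f_3^*$ lengthen the nonempty $3$-row and give it the label $-1$. For $a = 2$, the function $K$ is identically $1$, and we are in Case 3 with $k = 0$ and $\ell = 2$. Both $e_2 f_2^* X$ and $f_2^* e_2 X$ have the row lengths of $X$ and the labels $(-2,1,-1)$.
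\end{ex}

\begin{prop}
\label{prop:leibniz_RC}
The Leibniz rule~\eqref{eq:leibniz} holds for every rigged configuration.
\end{prop}

\begin{proof}
For $b = a$, combine Lemma~\ref{lemma:inverse} with Lemmas~\ref{lemma:minimum}--\ref{lemma:kappa1}. For $b \neq a$, the operator $f_a^*$ preserves the lengths and labels of the $b$-rows, and $e_b$ preserves the lengths and colabels of the $a$-rows. So the same rows are selected in either order. If the selected $b$-row is empty, both sides are $0$. Otherwise Lemma~\ref{lemma:commute} applies.
\end{proof}

\begin{thm}
\label{thm:main}
Let $\g$ be a symmetrizable Kac--Moody algebra. There is a unique crystal isomorphism $\psi \colon B(\infty) \to \RC(\infty)$. We have $\RC(\infty)^* = \RC(\infty)$, and under the identification $\psi$ the operators of Definition~\ref{def:star_ops} satisfy
\[
e_a^* = * \circ e_a \circ *, \qquad f_a^* = * \circ f_a \circ *.
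\]
\end{thm}

\begin{proof}
We construct a map $\psi$ from $B(\infty)$ to rigged configurations that commutes with all $e_a$, $f_a$, $e_a^*$, and $f_a^*$. Start with $\psi(u_\infty) = \emptyset$ and $\psi(0) = 0$. Suppose that $\psi$ has been defined up to depth $d$ and commutes with these operators within that range.

Let $w$ have depth at most $d$. Then $\psi(w)$ is obtained from $\emptyset$ by lowering operators, so it is ordinary and has the weight of $w$. Write $w = f_a^n w_0$ with $e_a w_0 = 0$. Then $e_a \psi(w_0) = 0$, so $\ep_a(\psi(w_0)) = 0$, and Lemma~\ref{lemma:inverse} gives $\ep_a(\psi(w)) = n = \ep_a(w)$. The same argument applies to $\ep_a^*$. Hence $\kappa_a(\psi(w)) = \kappa_a(w)$.

Now let $v$ have depth $d+1$. It has at least one expression $v = f_a^* w$ and at least one expression $v = f_b w'$; choose any two such expressions. By Propositions~\ref{prop:leibniz_B} and~\ref{prop:leibniz_RC}, the same line of the Leibniz rule applies to $w$ and to $\psi(w)$, and its right side involves only depths at most $d$. Therefore
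\begin{equation}
\label{eq:step}
e_c f_a^* \psi(w) = \psi(e_c v) \qquad \text{for all } c \in I.
\end{equation}
Conjugating by $\ast$ and by $\theta$ gives the Leibniz rule with starred and unstarred operators exchanged, so also
\begin{equation}
\label{eq:step_star}
e_c^* f_b \psi(w') = \psi(e_c^* v) \qquad \text{for all } c \in I.
\end{equation}
Taking $c = b$ in~\eqref{eq:step} and using Lemma~\ref{lemma:inverse}, we get
\[
f_a^* \psi(w) = f_b \psi(w').
\]
The left side depends only on the first expression for $v$, and the right side only on the second. So the common value depends on neither, and we define it to be $\psi(v)$. The extended map commutes with the lowering operators by construction, and with the raising operators by~\eqref{eq:step} and~\eqref{eq:step_star}. This completes the induction.

The image of $\psi$ is closed under the $e_a$ and $f_a$ and is generated by them from $\emptyset$, so it equals $\RC(\infty)$. For the same reason it equals $\RC(\infty)^*$. Suppose $\psi(v) = \psi(v')$. Then $v$ and $v'$ have the same depth. If it is positive, choose $b$ with $e_b v \neq 0$. Then $\psi(e_b v) = \psi(e_b v') \neq 0$, so $e_b v = e_b v'$ by induction on depth, and $v = v'$. Thus $\psi$ is a crystal isomorphism that also commutes with the starred operators. It is unique because $u_\infty$ generates $B(\infty)$ and must be sent to $\emptyset$.
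\end{proof}

\begin{cor}
\label{cor:star}
The $\ast$-involution on $\RC(\infty)$ is $\theta$. That is, it fixes all row lengths and replaces each label by the corresponding colabel.
\end{cor}

\begin{proof}
If $v = f_{a_1} \cdots f_{a_d} u_\infty$, then $v^* = f_{a_1}^* \cdots f_{a_d}^* u_\infty$. Hence
\[
\psi(v^*) = f_{a_1}^* \cdots f_{a_d}^* \emptyset = \theta(f_{a_1} \cdots f_{a_d} \emptyset) = \theta(\psi(v)). \qedhere
\]
\end{proof}

\section{Highest weight crystals}
\label{sec:hw}

Let $\lambda$ be a dominant integral weight. By~\cite[Prop.~8.2]{K95}, the crystal $B(\lambda)$ is isomorphic to
\[
\{ v \in B(\infty) : \ep_a^*(v) \leq \inner{h_a}{\lambda} \text{ for all } a \in I \},
\]
where weights are shifted by $\lambda$, and $f_a v$ is replaced by $0$ when it leaves this set. In~\cite{SS18}, this description is deduced from the rigged configuration model for $B(\lambda)$ of~\cite{S06,SS15,SS17}. Since Theorem~\ref{thm:main} was proved without that model, the deduction can be reversed.

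\begin{cor}
With the same conventions, $B(\lambda)$ is isomorphic to the set of $X \in \RC(\infty)$ such that $x_r \leq p_{|r|}^{(a)} + \inner{h_a}{\lambda}$ for every $a \in I$ and every $a$-row $r$.
\end{cor}

\begin{proof}
The inequalities say that every $a$-row has colabel at least $-\inner{h_a}{\lambda}$, that is, $\ep_a^*(X) \leq \inner{h_a}{\lambda}$. The isomorphism $\psi$ preserves $\ep_a^*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{JL09} N.~Jacon and C.~Lecouvey, \emph{Kashiwara and Zelevinsky involutions in affine type $A$}, Pacific J. Math. \textbf{243} (2009), 287--311.

\bibitem{Kam07} J.~Kamnitzer, \emph{The crystal structure on the set of Mirkovi\'c--Vilonen polytopes}, Adv. Math. \textbf{215} (2007), 66--93.

\bibitem{KT09} J.~Kamnitzer and P.~Tingley, \emph{A definition of the crystal commutor using Kashiwara's involution}, J. Algebraic Combin. \textbf{29} (2009), 261--268.

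\bibitem{K91} M.~Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem{K93} M.~Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. \textbf{71} (1993), 839--858.

\bibitem{K95} M.~Kashiwara, \emph{On crystal bases}, Representations of groups (Banff, 1994), CMS Conf. Proc., vol.~16, Amer. Math. Soc., 1995, pp.~155--197.

\bibitem{KS97} M.~Kashiwara and Y.~Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. \textbf{89} (1997), 9--36.

\bibitem{KKR86} S.~V. Kerov, A.~N. Kirillov, and N.~Yu. Reshetikhin, \emph{Combinatorics, the Bethe ansatz and representations of the symmetric group}, Zap. Nauchn. Sem. LOMI \textbf{155} (1986), 50--64.

\bibitem{LV11} A.~D. Lauda and M.~Vazirani, \emph{Crystals from categorified quantum groups}, Adv. Math. \textbf{228} (2011), 803--861.

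\bibitem{OSS03} M.~Okado, A.~Schilling, and M.~Shimozono, \emph{A crystal to rigged configuration bijection for nonexceptional affine algebras}, arXiv:math/0203163.

\bibitem{Sai94} Y.~Saito, \emph{PBW basis of quantized universal enveloping algebras}, Publ. Res. Inst. Math. Sci. \textbf{30} (1994), 209--232.

\bibitem{Sak14} R.~Sakamoto, \emph{Rigged configurations and Kashiwara operators}, SIGMA \textbf{10} (2014), Paper 028.

\bibitem{SS15} B.~Salisbury and T.~Scrimshaw, \emph{A rigged configuration model for $B(\infty)$}, J. Combin. Theory Ser. A \textbf{133} (2015), 29--57, arXiv:1404.6539.

\bibitem{SS17} B.~Salisbury and T.~Scrimshaw, \emph{Rigged configurations for all symmetrizable types}, Electron. J. Combin. \textbf{24} (2017), no.~1, arXiv:1509.07833.

\bibitem{SS18} B.~Salisbury and T.~Scrimshaw, \emph{Rigged configurations and the $\ast$-involution}, Lett. Math. Phys. \textbf{108} (2018), 1985--2007, arXiv:1601.06137.

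\bibitem{SS21} B.~Salisbury and T.~Scrimshaw, \emph{Rigged configurations and the $\ast$-involution for generalized Kac--Moody algebras}, J. Algebra \textbf{573} (2021), 148--168, arXiv:1812.07746.

\bibitem{S06} A.~Schilling, \emph{Crystal structure on rigged configurations}, Int. Math. Res. Not. (2006), Art. ID 97376.

\bibitem{TW16} P.~Tingley and B.~Webster, \emph{Mirkovi\'c--Vilonen polytopes and Khovanov--Lauda--Rouquier algebras}, Compos. Math. \textbf{152} (2016), 1648--1696, arXiv:1210.6921.

\end{thebibliography}

\end{document}
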